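\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\epsilon}
\newcommand{\Kh}{K\"ahler}

\begin{document}

\title{Gauged supersymmetric $\sigma$--models without singular vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When all their isometries are gauged, the anomaly-free supersymmetric $\sigma$--models on $SO(10)/U(5)$ and $E_6/[SO(10)\times U(1)]$ have a degenerate metric in the supersymmetric vacuum. Soft masses move the vacuum but leave the singularity in place. We remove the singularity without soft terms and without new fields. This requires a matter-dependent term in the Goldstone transformation law, which we classify. The resulting explicit metrics are complete and positive, and they tend to the known ones in a limit. We show that a regular supersymmetric vacuum must have unbroken $SO(10)$ in the first model, and $E_6$ or $F_4$ in the second. The mass spectra are computed, and the known softly broken spectra follow as limiting cases.
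\end{abstract}
\maketitle

A supersymmetric $\sigma$--model \cite{zumino} describes particles only where its \Kh\ metric is positive. The anomaly-free one-family models on $G/H=SO(10)/U(5)$ \cite{GNH} and $E_6/[SO(10)\times U(1)]$ \cite{GH} violate this condition in their supersymmetric vacua when $G$ is gauged. The known remedy is to add soft scalar masses. It was developed for $\C P^1$ in \cite{NRHG} and applied to these two models by Nyawelo \cite{N1,N2}. It gives up supersymmetry, and the four-fermion couplings diverge as the soft masses are removed. Those papers suggest that the singularity signals a restored gauge symmetry and leave the question open; we know of no later solution. Related work gives linear formulations of the pure cosets, using constraints and auxiliary gauge fields \cite{HN,KT}, and embeds compact cosets in non-compact models of linear origin \cite{KS,Nitta}.

In this letter we establish the following for both models, at tree level.
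\begin{enumerate}
\item[(i)] With the standard transformation law, no invariant \Kh\ potential gives a regular supersymmetric vacuum. In a softly broken vacuum of the type found in \cite{N1}, some normalized curvature component is at least $g^2/(2m_W^2)$ in absolute value.
\item[(ii)] The same fields admit exactly one other type of transformation law.
\item[(iii)] With that law there is an explicit two-parameter family of models with complete positive metrics, no local anomalies, and regular supersymmetric vacua. The models of \cite{N1} are limits of this family.
\item[(iv)] In any connected model with positive metric and with the given coset and matter content, a supersymmetric vacuum has unbroken $SO(10)$ in the first case, and unbroken $E_6$ or $F_4$ in the second.
\item[(v)] The softly broken spectrum extends to the whole family in closed form, and the curvature now stays bounded as the soft masses go to zero.
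\end{enumerate}

We begin with $SO(10)/U(5)$, in a notation that will also serve for $E_6$. We take $G$ simply connected and give the roots length squared 2. Branchings, tensor products and subalgebras are quoted from \cite{slansky}. Let $E$ be the $\underline{16}$, with unit highest weight vector $e_1$ of weight $\lambda$, and put
\begin{equation}
n=4,\qquad q=\frac{n+1}{n}.
\end{equation}
The centre of $G$ is $\Z_n$, and all weights of $E$ have length squared $q$. The $U(1)$ generator $Y$ dual to $\lambda$ splits $E$ as
\begin{equation}
E=\C e_1\oplus E_1\oplus E_2=\underline{1}+\underline{10}+\underline{\bar5},
\end{equation}
with eigenvalues $q$, $q-1$, $q-2$. For $z\in E_1$ let $T_z$ be the broken generator that lowers $Y$ and satisfies $T_ze_1=z$. The $T_z$ commute with each other and annihilate $E_2$. Together with their adjoints and $\fh^\C$ they span $\fg^\C$. For $A\in\fh^\C$ we write $Ae_1=\lambda(A)e_1$.

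The chiral multiplets have scalar components $z\in E_1$, $h\in\C$ and $k\in E_2$. The unbroken generators act by
\begin{align}
\delta_Az&=(A-\lambda(A))z,\qquad \delta_Ah=-n\lambda(A)h,\nonumber\\
\delta_Ak&=(A+(n-1)\lambda(A))k .\label{lin}
\end{align}
The charges of $z,h,k$ under $-Y$ are thus $1$, $n+1$, $1-n$, which is the anomaly-free assignment $1,5,-3$. In the standard law \cite{BKMU,GNH}, $T_\eps$ shifts $z$ by $\eps$ and fixes $h$ and $k$, while $T_\eps^\dagger$ acts by
\begin{align}
&\delta z=\tfrac12\delta_Az,\quad \delta h=\delta_Ah,\quad\delta k=\delta_Ak,\nonumber\\
&A=[T_\eps^\dagger,T_z].\label{std}
\end{align}
The \Kh\ potential of \cite{GNH,N1} is
\begin{equation}
\cK_0=r\ln\Delta+\Delta^{-n}|h|^2+\|k\|^2,\quad \Delta=|e^{T_z}e_1|^2,
\label{K0}
\end{equation}
where $\|k\|^2$ is the invariant that equals $|k|^2$ at $z=0$. In the notation of \cite{N1}, $r=1/f^2$ and $\Delta=(\det\chi)^{-1/2}$.

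Gauging $G$ produces the potential \cite{BW}
\begin{equation}
V_D=\frac{g^2}{2}\sum_a\cM(T_a)^2=\frac{g^2}{2}|\cM|^2 .
\end{equation}
The $T_a$ are orthonormal hermitian generators. The Killing potential $\cM(B)$ is linear in $B\in\fg^\C$, is equivariant, and obeys $\partial_{\bar J}\cM(B)=G_{I\bar J}\,\delta_BZ^I$, where the $Z^I$ are the scalar fields. For (\ref{K0}) at $z=0$ this gives
\begin{equation}
V_D=\frac{g^2}{10}\Bigl(10|h|^2-\frac{5r}{2}-6|k|^2\Bigr)^2+\frac{2g^2}{5}|k|^4,
\end{equation}
so our $g$ is that of \cite{N1}. The squared vector masses are the eigenvalues of the form $2g^2\|\delta_B\|^2$ on hermitian $B$, where the norm is taken in the \Kh\ metric. The same form on all of $\fg^\C$ gives the squared masses that pair gauginos with chiral fermions.

We first show that a different \Kh\ potential cannot cure the model. Equivariance of $\cM$ gives the familiar moment map identity (see e.g.\ \cite{GS})
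\begin{equation}
\|\delta_B\|^2-\|\delta_{B^\dagger}\|^2=\cM([B^\dagger,B]).
\label{ident}
\end{equation}
Take $B=T_\eps$ in the gauge $z=0$. By (\ref{std}) the second term vanishes, so
\begin{equation}
G_{z\bar z}(\eps,\bar\eps)=\cM([T_\eps^\dagger,T_\eps]).
\label{nogo}
\end{equation}
The Goldstone metric therefore vanishes at every zero of $V_D$, for every invariant metric. This accounts for the remark in \cite{GNH} that the phenomenon extends to other cosets.

The strong coupling is equally general. Replace the matter terms in (\ref{K0}) by an arbitrary smooth invariant function, which is necessarily even in $k$. On $k=0$, $h\neq0$ the potential is, up to a \Kh\ transformation, a function $F(\rho)$ of $\rho=|h|^{-2/n}\Delta$. Define
\begin{equation}
t=\rho F'(\rho),\qquad \dot t=\rho\, t'(\rho).
\end{equation}
At $z=0$ the Goldstone metric is $t$ times the identity, so $m_W^2=g^2t$. Along $z=\zeta\eps$ with $|\eps|=1$ we have
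\begin{equation}
\Delta=1+|\zeta|^2+\tfrac14\nu|\zeta|^4,\qquad \nu=|T_\eps\eps|^2 .
\end{equation}
A weight vector has $\nu=0$. The normalized sum of two unit weight vectors belonging to orthogonal roots has $\nu=1$. Expanding $F$ gives
\begin{equation}
\cK_{,\zeta\zeta\bar\zeta\bar\zeta}=2(\dot t-t)+\nu t ,
\label{K4}
\end{equation}
and all $\cK_{,\zeta\zeta\bar I}$ vanish at $z=k=0$. The curvature component that multiplies four canonically normalized fermions is then
\begin{equation}
\cR(\nu)=\frac{R_{\zeta\bar\zeta\zeta\bar\zeta}}{t^2}=\frac{2(\dot t-t)}{t^2}+\frac{\nu}{t}.
\label{Rold}
\end{equation}
Since $\cR(1)-\cR(0)=1/t$, one of the two has absolute value at least $1/(2t)=g^2/(2m_W^2)$, whatever $F$ is. This proves (i).

The transformation law itself must therefore change. \emph{Up to holomorphic field redefinitions near the origin, every realization on these fields that contains the coset is given by (\ref{lin}) and (\ref{std}), with the action of $T_\eps^\dagger$ on $z$ replaced by}
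\begin{equation}
\delta z=\tfrac12\delta_Az+\kappa\,h\,T_\eps^\dagger k ,
\label{new}
\end{equation}
\emph{where $\kappa$ is a constant.} In components the new term is proportional to $h\,\varepsilon^{ijklm}\bar\eps_{kl}k_m$.

To prove this, linearize the action of the compact group $H$ by averaging. The commuting vector fields $\delta_{T_\eps}$ span the $z$ directions at the origin. Flowing along them from the slice $z=0$ gives coordinates in which they are pure shifts and $H$ still acts by (\ref{lin}). The commutator $[T_\eps^\dagger,T_{\eps'}]$ lies in $\fh^\C$, whose action is now fixed. Hence the difference between $\delta_{T_\eps^\dagger}$ and (\ref{std}) commutes with all shifts. It depends only on $h$ and $k$, and it is $H$-covariant.

A term of order $k^j$ in this difference requires the irreducible representation $\mathrm{Sym}^j\,\underline{\bar5}$ to occur in
\begin{align}
\underline{10}\otimes\underline{1}&=\underline{10}&&\text{for }\delta h,\nonumber\\
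\underline{10}\otimes\underline{\bar5}&=\underline{5}+\underline{45}&&\text{for }\delta k,\\
\underline{10}\otimes\underline{10}&=\underline{\bar5}+\underline{\overline{45}}+\underline{\overline{50}}&&\text{for }\delta z.\nonumber
\end{align}
Only $j=1$ in $\delta z$ is possible. Charge conservation, $-1+5l-3=1$, then fixes the power of $h$ to be $l=1$. This gives (\ref{new}).

It remains to check that the algebra closes. Define the $E$-valued field
\begin{equation}
\Phi=h^{-1/n}e^{T_z}(e_1+y),\qquad y=\kappa hk .
\label{Phi}
\end{equation}
Its variation is
\begin{equation}
\delta\Phi=h^{-1/n}e^{T_z}\Bigl[\delta z+\delta y-\frac{\delta h}{nh}(e_1+y)\Bigr].
\end{equation}
On the other hand, $e^{-T_z}T_\eps^\dagger e^{T_z}=T_\eps^\dagger+A+\frac12T_{\delta_Az}$, so
\begin{equation}
T_\eps^\dagger\Phi=h^{-1/n}e^{T_z}\bigl[\lambda(A)e_1+\tfrac12\delta_Az+T_\eps^\dagger y+Ay\bigr].
\end{equation}
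The two agree by (\ref{lin}), (\ref{std}) and (\ref{new}). The other generators are immediate, and so
\begin{equation}
\delta_B\Phi=B\Phi\qquad\text{for all }B\in\fg^\C .
\label{equiv}
\end{equation}
For $\kappa h\neq0$ the map (\ref{Phi}) is locally invertible, so the algebra closes there. The commutators are polynomial in the fields and in $\kappa$, so it closes everywhere. This proves (ii).

For $\kappa\ne0$ the sixteen fields are thus coordinates on a linear $\underline{16}$ modulo $\Z_n$, with the coset lying at $\Phi=\infty$. A rephasing of $k$ makes $\kappa>0$. We now construct a metric that connects the coset to $\Phi=0$.

We need a normal form for $\Phi$. Rotate it so that $|e_1^\dagger\Phi|$ is maximal on its $G$-orbit. Stationarity removes the $E_1$ component, and $SU(5)$ aligns the $E_2$ component with a weight vector $e_2$. Thus
\begin{equation}
\Phi=\sum_ic_ie_i,\quad x_i=|c_i|^2,\quad \rho\equiv|\Phi|^2=\sum_ix_i,
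\label{polar}
\end{equation}
with $x_1$ the largest of the $x_i$. At $k=0$ this $\rho$ agrees with the one above. The weights $\lambda_i$ of the unit vectors $e_i$ satisfy $\lambda_i\cdot\lambda_j=q-2$ for $i\ne j$. Their differences are not roots, so root generators have no matrix elements between the $e_i$. It follows that
\begin{equation}
\sum_a(\Phi^\dagger T_a\Phi)^2=q\rho^2-4\sigma,\qquad\sigma=\sum_{i<j}x_ix_j .
\label{quartic}
\end{equation}

The symmetric square of $E$ has two irreducible parts, $\underline{126}+\underline{10}$. On the first, which contains $e_1\otimes e_1$, the operator $\sum_aT_a\otimes T_a$ equals $q$. Let $Q(\Phi)$ be the projection of $\Phi\otimes\Phi$ on the second. By (\ref{quartic}) it can be normalized so that $|Q|^2=\sigma$. For $y\in E_2$ we have $Q(e_1+y)=Ly+Q(y)$ with $L$ linear. Schur's lemma and the case $y=e_2$ show that $L$ is an isometry. Now set
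\begin{equation}
\Psi=\kappa^{-1}Q(\Phi)\otimes\Phi^{\otimes(n-2)} .
\end{equation}
This has degree $n$, so it is $\Z_n$-invariant. It is also polynomial in the original fields:
\begin{equation}
\Psi=e^{T_z}\bigl[(Lk+\kappa hQ(k))\otimes(e_1+\kappa hk)^{\otimes(n-2)}\bigr].
\label{Psi}
\end{equation}

The regular model is defined by
\begin{equation}
\cK=F(\rho)+b,\qquad b=|\Psi|^2=\kappa^{-2}\rho^{n-2}|Q(\Phi)|^2,
\label{K}
\end{equation}
where $t=\rho F'(\rho)$ is the inverse of the function
\begin{equation}
\rho(t)=\frac{(r+\eta)\,t}{r\,(t+\eta)}\Bigl(\frac{n}{r-t}\Bigr)^{1/n},\qquad 0\le t<r .
\label{profile}
\end{equation}
The two parameters are $\kappa>0$ and $\eta>0$. Specifying $F$ through $t$ is the momentum form of Calabi's ansatz \cite{calabi}. The target space below is obtained by closing a graph, as in the deformation to the normal cone \cite{fulton}.

Consider $F$ first. By (\ref{profile}), $t(\rho)$ is analytic on $[0,\infty)$, with $t(0)=0$ and $t'>0$. The metric of $F$ on $E$ has eigenvalues $t/\rho$ and $t'$, so it is positive everywhere, including $\Phi=0$. Near $t=r$, eq.~(\ref{profile}) makes $u=\rho^{-n}$ an analytic function of $t$, with inverse $t=r-nu+O(u^2)$. For a suitable additive constant,
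\begin{equation}
F=r\ln\rho+\hat F(u),\qquad \hat F(u)=u+O(u^2).
\end{equation}

Let $\PP$ be the weighted projective space of non-zero pairs $(\varphi,p)\in E\oplus\C$, with $(\varphi,p)\sim(c\varphi,c^np)$. Its patch $p\neq0$ is $E/\Z_n$, with $\Phi=p^{-1/n}\varphi$. Up to a \Kh\ transformation,
\begin{equation}
F=r\ln|\varphi|^2+\hat F\bigl(|p|^2|\varphi|^{-2n}\bigr).
\end{equation}
At $p=0$ the metric is $r$ times the Fubini--Study metric plus $|dp|^2|\varphi|^{-2n}$, which is positive. Thus $F$ defines a positive metric on the compact space $\PP$, whose only orbifold point is $\Phi=0$.

The target space $X$ is the closure of the graph of $\Psi$ in $\PP\times U$, where $U$ is the flat vector space in which $\Psi$ takes values. Over $p\ne0$ it is just $E/\Z_n$. To examine $p=0$, use the patch $\varphi=e^{T_z}(e_1+y)$, $p=h$, whose $G$-translates cover all of $\PP$ except $\Phi=0$. The map
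\begin{equation}
(z,h,k)\mapsto(z,\ y=\kappa hk,\ h,\ \Psi)
\end{equation}
is holomorphic by (\ref{Psi}). It has a holomorphic left inverse, because the component of $\Psi$ with the highest $Y$ is $Lk\otimes e_1^{\otimes(n-2)}$. It is therefore a closed embedding, and its dense part $h\neq0$ is the graph. Hence $(z,h,k)$ are smooth coordinates on $X$.

The metric of (\ref{K}) is the one induced on $X$ by the product $\PP\times U$. Since $X$ is closed in this complete space, \emph{the metric is positive and complete}. The identification at $\Phi=0$ is harmless, because $\Z_n$ is the centre of the gauge group. Near that point the lagrangian is that of an ordinary gauge theory with one linear multiplet and the analytic potential $\cK=\mathrm{const}+F'(0)|\Phi|^2+O(|\Phi|^4)$.

In the original fields, (\ref{K}) reads
\begin{align}
\cK&=r\ln|\varphi|^2+\hat F\bigl(|h|^2|\varphi|^{-2n}\bigr)+|\Psi|^2,\nonumber\\
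\varphi&=e^{T_z}(e_1+\kappa hk).
\end{align}
At $\kappa=0$ we have $|\varphi|^2=\Delta$ and $|\Psi|^2=\|k\|^2$. At $\eta=0$, eq.~(\ref{profile}) gives $t=r-nu$ and $\hat F=u$. By the implicit function theorem, $\hat F$ is jointly analytic in $(u,\eta)$ near $\eta=0$ for $0\le u<r/n$. Consequently
\begin{equation}
\cK\to\cK_0\qquad(\kappa,\eta\to0),
\end{equation}
with all derivatives, uniformly on compact subsets of $n\Delta^{-n}|h|^2<r$. This domain contains every point with $k=0$ at which the old metric is positive. The old singular vacuum lies on its boundary.

The change of geometry does not spoil anomaly cancellation. Local $\sigma$--model, gauge and mixed anomalies descend from the index density of the fermion bundle \cite{anom}. They are absent, up to local counterterms, if the real equivariant classes $\mathrm{ch}_3(TX)$ and $\mathrm{ch}_1(TX)$ vanish.

Let $D\subset X$ be the smooth hypersurface $p=0$. Its complement $E/\Z_n$ is equivariantly contractible, and $\fg$ has no linear or cubic invariant. Both classes therefore vanish on the complement. By the Gysin sequence \cite{AB}, each is the push-forward of a class $\beta$ on $D$, and its restriction to $D$ is $\beta$ times the Euler class of the normal bundle. Scaling $k$ retracts $D$ onto $G/H$, so $H_G^*(D)$ is the ring of invariant polynomials on $\fh$. This ring has no zero divisors, and the Euler class is the non-zero weight of $h$. It thus suffices that $\mathrm{tr}\,A^m$ vanish on the fields (\ref{lin}) for $m=1,3$. Write $A=A'+cY$, with $A'$ in the semisimple part of $\fh^\C$. The trace equals $\mathrm{tr}_E(A'-ncY)^m$, which is zero.

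We can now find the vacua. The potential $\cK$ is a function of $\rho$ and of the quartic (\ref{quartic}). Root generators do not vary either of these to first order at the normal form (\ref{polar}). Hence $\cM=\sum_it_i\lambda_i$ with $t_i=x_i\,\partial\cK/\partial x_i$, that is,
\begin{equation}
t_i=\frac{x_i}{\rho}\bigl[t+(n-2)b\bigr]+\frac{\rho^{n-2}}{\kappa^2}\,x_i(\rho-x_i).
\label{ti}
\end{equation}
Their sum is $t+nb$, and
\begin{equation}
V_D=\frac{g^2}{2}\Bigl[q\,(t+nb)^2-4\sum_{i<j}t_it_j\Bigr].
\label{VD}
\end{equation}
For $SO(10)$ this becomes
\begin{equation}
V_D=\frac{g^2}{8}(t+4b)^2+\frac{g^2}{2}(t_1-t_2)^2 .
\end{equation}
There are no zeros on $D$, since (\ref{nogo}) still holds at $h=0$ and the metric is positive. \emph{The unique supersymmetric vacuum is therefore $\Phi=0$.} It has a massless $SO(10)$ vector multiplet and a massless chiral $\underline{16}$, with finite couplings. This proves (iii).

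The restoration of $SO(10)$ does not depend on our choice (\ref{K}). Let $X'$ be any connected \Kh\ manifold or orbifold with positive metric, holomorphic $G$ isometries and Killing potentials. Assume that its smooth part contains the coset, with normal fields $h$ and $k$. By (ii), the action near the coset is (\ref{new}) for some $\kappa$, possibly zero. Let $P$ be a point with $\cM=0$; at an orbifold point we work in a uniformizing chart. We shall use the fact that a holomorphic family of matrices has maximal rank on a dense connected open set.

At a point $(0,h,k)$ with $h,k\neq0$, the Killing vectors span all 16 directions. Indeed, the shifts move $z$, $sl(5)$ moves $k$ arbitrarily, and $Y$ moves $h$. Their generic rank on $X'$ is thus 16. By (\ref{ident}), $\delta_B$ vanishes at $P$ exactly when $\delta_{B^\dagger}$ does. The complex isotropy algebra of $P$ is therefore the complexification of the unbroken algebra $\fl$, and $\dim\fl\ge45-16=29$. The only proper subalgebras this large are $so(9)$ and $so(8)+so(2)$.

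If $\fl=so(9)$, the tangent space at $P$ is a $\underline{9}$ along the orbit plus seven singlets. Linearizing $\fl$ gives a seven-dimensional fixed locus transverse to the orbit. Every nearby point then has a conjugate of $so(9)$ in its isotropy algebra. The generic rank would be at most 9, a contradiction.

If $\fl=so(8)+so(2)$, the rank at $P$ is 16. Isotropy algebras are conjugate throughout the connected set of rank 16, so that of $(0,h,k)$ would contain a Cartan subalgebra. By (\ref{equiv}), which also holds for $\kappa=0$, this subalgebra would annihilate $\Phi\ne0$. But the $\underline{16}$ has no zero weight.

Hence $\fl=so(10)$, which proves (iv). The action linearizes at $P$, and generic rank 16 forces the fields there to form a $\underline{16}$ or its conjugate.

The same argument shows that both unusual features of our model are necessary. First, the centre acts trivially near the coset, hence on all of $X'$, but it acts faithfully on the $\underline{16}$. So $P$ must be an orbifold point. Second, consider the generic rank of the Killing form of $\fg^\C$ restricted to the 29-dimensional isotropy algebras. It is at least 21, because a generic spinor is fixed by an $so(7)$ \cite{igusa}. If $\kappa=0$, the isotropy algebra at $z=0$ contains all ten $T_\eps^\dagger$ and lies in their span with $\fh^\C$. The $T_\eps^\dagger$ are then null directions, and the rank is at most 19 near the coset. So no continuation of the standard law, however distant from the coset, reaches a regular supersymmetric vacuum.

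Next we add soft masses, in order to compare with \cite{N1}. We take
\begin{equation}
V=V_D+\mu_1^2\,\frac{r-t}{n}+\mu_2^2\,b .
\label{soft}
\end{equation}
Both new terms are smooth invariants on $X$. For $\kappa,\eta\to0$ they tend to the terms $\mu_1^2\Delta^{-n}|h|^2$ and $\mu_2^2\|k\|^2$ used there. On $k=0$ we have $V_D=g^2qt^2/2$, so $V$ is stationary at
\begin{equation}
k=0,\qquad t=t_*=\frac{\mu_1^2}{(n+1)g^2},
\label{vac}
\end{equation}
provided $0<t_*<r$. The semisimple part of $H$ is unbroken.

At $z=k=0$ the metric for $k$ is
\begin{equation}
Z_k=1+\kappa^2t\rho^{-n}.
\end{equation}
Put $s=\sum_{i\ge2}t_i$. To second order in $k$ we have $b=|k|^2$, and (\ref{ti}) gives $s=Z_k|k|^2$. The expansion of $V$ about its value $V_*$ at (\ref{vac}) is therefore
\begin{align}
V-V_*={}&\tfrac12g^2q\,(t-t_*)^2\nonumber\\
&+(\mu_1^2+\mu_2^2-2g^2t_*Z_k)|k|^2+\dots
\end{align}
The radial kinetic term is $-(\partial t)^2/(4\dot t)$. The Killing vectors of the unit generators $T_\eps$, $T_\eps^\dagger$ and $Y/\sqrt q$ have squared norms $t$, $0$ and $q\dot t$. Using (\ref{profile}) for $\dot t$, we obtain
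\begin{align}
m_W^2&=\frac{\mu_1^2}{n+1},\qquad m_\Lambda^2=\frac{2\mu_1^2}{n+1},\nonumber\\
m_A^2&=2g^2q\Bigl[\frac{\eta}{t_*(t_*+\eta)}+\frac{1}{n(r-t_*)}\Bigr]^{-1},\nonumber\\
m_k^2&=\frac{\mu_1^2+\mu_2^2}{1+\kappa^2t_*\,\rho(t_*)^{-n}}-\frac{2\mu_1^2}{n+1}.
\label{masses}
\end{align}
Here $\Lambda$ is the Dirac fermion formed from the partners of $z$ and half of the broken charged gauginos. The $U(1)$ vector, the radial scalar and a neutral Dirac fermion share the mass $m_A$. All other vectors and fermions are massless.

As $\kappa,\eta\to0$, with $v^2=(r-t_*)/n$, these become
\begin{align}
m_\Lambda^2&=2m_W^2=\tfrac25\mu_1^2,\qquad m_A^2=40g^2v^2,\nonumber\\
m_k^2&=\tfrac35\mu_1^2+\mu_2^2 .
\end{align}
They agree with \cite{N1} in units $f=1$, except that the $m_W^2$ printed there is twice ours. Our ratio $m_\Lambda^2/m_W^2=2$ is the one found for $\C P^1$ in \cite{NRHG} and for $E_6$ in \cite{N1}.

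\emph{For fixed $t_*$ and $\mu_2^2>0$, and sufficiently small $\kappa$, the point (\ref{vac}) is the global minimum.} From (\ref{soft}),
\begin{equation}
V-V_*=V_D-g^2qt_*(t-\tfrac12t_*)+\mu_2^2b .
\end{equation}
Any point with $V\le V_*$ thus lies in the open region $t>t_*/3$, $b<r\mu_1^2/(n\mu_2^2)$. In this region $\rho$ is bounded below, independently of $\kappa$ and $\eta$. Since $\cM\cdot\lambda=q(t+nb)-2s$, we also have
\begin{equation}
V-V_*=\frac{g^2}{2}|\cM-t_*\lambda|^2+(\mu_1^2+\mu_2^2)b-2g^2t_*s .
\end{equation}
Let $\theta=1-x_1/\rho$. Then $\sigma\ge x_1(\rho-x_1)\ge\theta\rho^2/3$, and with (\ref{ti}),
\begin{equation}
\theta\le3\kappa^2\rho^{-n}b,\qquad s\le b+\theta\,[t+(n-1)b].
\label{est}
\end{equation}
Throughout the region, and by continuity also where $h=0$, it follows that
\begin{equation}
V-V_*\ge\Bigl(\frac{n-1}{n+1}\mu_1^2+\mu_2^2-O(\kappa^2)\Bigr)b .
\end{equation}
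For small $\kappa$ a global minimum must have $b=0$, and then $t=t_*$.

The opposite limit, $\mu_{1,2}^2\to0^+$ at fixed ratio and fixed $\kappa,\eta$, is now regular. Comparison with $\Phi=0$ shows that a global minimum has $V_D\le r\mu_1^2/n$ and $b\le r\mu_1^2/(n\mu_2^2)$. The second condition defines a fixed compact subset of $X$, on which the curvature is bounded. The first then forces the minima towards the supersymmetric vacua. This completes (v). For very small soft masses $m_k^2$ in (\ref{masses}) is negative, so the minimum leaves the branch (\ref{vac}) on the way. The two limits do not commute.

It is instructive to see how the bound in (i) is evaded. Eq.~(\ref{K4}) still holds, but now $\cK_{,\zeta\zeta\bar k}=\kappa t\bar h\,T_\eps\eps$. Subtracting its square divided by $Z_k$ changes (\ref{Rold}) into
\begin{equation}
\cR(\nu)=\frac{2(\dot t-t)}{t^2}+\frac{\nu}{tZ_k}.
\end{equation}
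As $t\to0$, the first term is finite because $\eta>0$ gives $\dot t=t+O(t^2)$. The second tends to zero because $\kappa>0$ gives $tZ_k\propto t^{2-n}$. Finally, the metric is positive on all of $X$. Gauging only a subgroup, with any Fayet--Iliopoulos term, therefore cannot produce the vanishing or negative kinetic terms reported in \cite{N1}.

\medskip

The second model has $G/H=E_6/[SO(10)\times U(1)]$. Here
\begin{equation}
E=\underline{27}=\underline{1}+\underline{16}+\underline{10},\qquad n=3,\quad q=\tfrac43 .
\end{equation}
Eq.~(\ref{lin}) assigns to $z,h,k$ the charges $1,4,-2$, and $k$ is the field $N_m$ of \cite{N1}. The old \Kh\ potential is (\ref{K0}) with $r=1/(2f^2)$ and $\Delta=e^{2f^2K_\sigma}$. The symmetric square of $E$ again has two parts, of dimensions 351 and 27. We give the steps that differ from the $SO(10)$ case; the others were written for general $n$.

The proof of (i) is unchanged. In particular, (\ref{nogo}) shows that the $SO(9)$-symmetric minima with $N_m\ne0$ considered in \cite{N1} are singular as well.

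In the proof of (ii) the relevant products are
\begin{align}
&\underline{16}\otimes\underline{1}=\underline{16},\qquad
\underline{16}\otimes\underline{10}=\underline{\overline{16}}+\underline{\overline{144}},\nonumber\\
&\underline{16}\otimes\underline{16}=\underline{10}+\underline{120}+\underline{126}.
\end{align}
Polynomials in $k$ contain only traceless symmetric tensors, multiplied by powers of $k\cdot k$. So only the $\underline{10}$ in $\delta z$ can occur. For a term $h^l(k\cdot k)^jT_\eps^\dagger k$, charge conservation gives $l=j+1$. The general law is therefore (\ref{new}), with $\kappa$ a holomorphic function of
\begin{equation}
w=h\,k\cdot k .
\end{equation}
All generators annihilate $w$, so the algebra closes for every such function. If $\kappa(0)\ne0$, the redefinition $h\to h\,\kappa(w)/\kappa(0)$ makes $\kappa$ constant. We use a constant $\kappa>0$.

The normal form (\ref{polar}) now has three terms. The group $SO(10)$ rotates the real and imaginary parts of the $E_2$ component into one plane, whose complexification is spanned by two weight vectors $e_2,e_3$. Their weights obey $\lambda_1+\lambda_2+\lambda_3=0$, so $\lambda_i\cdot\lambda_j=q-2$ still holds for $i\ne j$. The model is
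\begin{equation}
\cK=F(|\Phi|^2)+\kappa^{-2}|\Phi|^2|Q(\Phi)|^2 .
\end{equation}
Positivity, completeness, convergence to $\cK_0$ and the absence of local anomalies follow as before. Eqs.~(\ref{ti}) and (\ref{VD}) give
\begin{align}
V_D&=\frac{g^2}{3}\sum_{i<j}(t_i-t_j)^2,\nonumber\\
t_1-t_2&=(x_1-x_2)\Bigl(\frac{t+b}{\rho}+\frac{\rho\,x_3}{\kappa^2}\Bigr),
\label{E6D}
\end{align}
and similarly for the other pairs. The last bracket is positive. \emph{The supersymmetric vacua are therefore exactly the points with $x_1=x_2=x_3$.} All of them are regular, and at $\Phi=0$ the full $E_6$ is restored.

For (iv), eq.~(\ref{ident}) shows that the unbroken algebra at a regular supersymmetric vacuum has dimension at least $78-27=51$. This leaves only $e_6$ and $f_4$. In the first case the fields form a $\underline{27}$ or its conjugate, whose generic isotropy algebra is $f_4$ \cite{SK}. In the second they form a $\underline{26}$ along the orbit and one singlet, and the nearby isotropy algebra is again $f_4$. The restricted Killing form thus has generic rank 52. The standard law would allow at most $52-16$, so $\kappa(w)$ cannot vanish identically.

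The vacua of (\ref{E6D}) with $\Phi\neq0$ consequently have unbroken $F_4$. They contain a massless $F_4$ vector multiplet, one massless chiral singlet, and a $\underline{26}$ of massive vector multiplets. To find the mass, let $B$ be the unit Cartan generator dual to $(\lambda_1-\lambda_2)/2$. The four Cartan generators annihilated by all $\lambda_i$ span a Cartan subalgebra of $f_4$. Since $B$ commutes with them and is orthogonal to them, it lies in the $\underline{26}$. Its eigenvalues on the $e_i$ are $1,-1,0$, so
\begin{equation}
\|\delta_B\|^2=(x_1\partial_{x_1}-x_2\partial_{x_2})(t_1-t_2).
\end{equation}
Evaluating (\ref{E6D}) at $x_i=\rho/3$ gives
\begin{equation}
m_{26}^2=\frac{4g^2}{3}\Bigl(t(\rho)+\frac{2\rho^3}{3\kappa^2}\Bigr).
\end{equation}

With soft terms, the $SO(10)$-symmetric stationary point is (\ref{vac}), and its spectrum is (\ref{masses}) with $n=3$. For $\kappa,\eta\to0$ we recover the values of \cite{N1} in units $f=1$:
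\begin{align}
m_\Lambda^2&=2m_W^2=\tfrac12\mu_1^2,\qquad m_A^2=24g^2v^2,\nonumber\\
m_k^2&=\tfrac12\mu_1^2+\mu_2^2 .
\end{align}
In the proof of global minimality, (\ref{ti}) now gives $s=b+\theta(t+b)+b\,x_2x_3/\sigma$. We have $x_2x_3\le\theta^2\rho^2/4$ and $\sigma\ge\theta\rho^2/3$, so the last term is at most $\theta b$. Hence (\ref{est}) holds, and the rest of (v) follows as before.

\medskip

To summarize, the singular vacua of the two models are caused by the assumption that the Goldstone fields transform independently of the matter fields. Under that assumption no \Kh\ potential can remove them. The one type of correction allowed by the algebra turns the fields into coordinates on a linear $\underline{16}$ or $\underline{27}$. The potential (\ref{K}) then gives complete models without ghosts or local anomalies, which approximate the old ones arbitrarily well on the stated domain and have regular supersymmetric vacua. The restoration of $SO(10)$ suggested in \cite{N1} occurs in every regular supersymmetric vacuum, while for $E_6$ a branch with unbroken $F_4$ is also possible.

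These statements about vacua and masses are classical. The $SO(10)$ gauge theory with a single $\underline{16}$ has been argued to break supersymmetry non-perturbatively \cite{ADS}. We have not examined global anomalies. Nor have we located the minimum once the branch (\ref{vac}) becomes unstable, beyond showing that it approaches a supersymmetric vacuum with bounded curvature.

\end{document}
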